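# Moving One Square: Near-Linear Inapproximability of Sliding Square Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sliding square model, a modular robot is an edge-connected set of $n$ unit squares that changes shape by sliding squares along one another. Akitaya et al. [SWAT 2022] proved that minimizing the number of moves between two configurations is NP-hard. They asked whether the minimum can be approximated, and conjectured that the problem is APX-hard.

We prove this conjecture and show that, for every $\varepsilon>0$, it is NP-hard to approximate the minimum within a factor of $n^{1-\varepsilon}$. This holds even if both configurations are trees and differ in the position of a single square. When squares may move in parallel, the same instances show that the makespan is NP-hard to approximate within $P^{1-\varepsilon}$, where $P$ is the perimeter of the bounding box. This exponent is optimal, since a ratio of $O(P)$ is known. The previous lower bound on the ratio was 2.

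**Keywords:** Sliding squares, Reconfiguration, Modular robots, Hardness of approximation

## 1 Introduction

A modular robot changes its shape by rearranging identical units. Every move costs time and energy, so a planner should find a sequence of moves that is short for the task at hand. We study how close to the shortest sequence an efficient planner can get.

We use the planar version of the *sliding cube model* of Fitch, Butler, and Rus [7]. We identify grid cells with points of $\mathbb Z^2$ and join edge-adjacent cells by unit segments. A *configuration* is a connected set of $n$ cells, each occupied by a square. Let $u,w$ be perpendicular unit grid vectors. A square at $p$ has two types of moves:

- It can *slide* to the empty cell $p+u$ if $p+w$ and $p+u+w$ are occupied.
- It can make a *convex transition* to the empty cell $p+u+w$ if $p+w$ is occupied and $p+u$ is empty.

The occupied cells in these conditions *support* the move. The other squares must remain connected during the move, so a *cut square* cannot move.

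In the *parallel* model [4], a *step* consists of simultaneous collision-free moves. Supporting squares do not move, and removing any subset of the moving squares must leave the configuration connected. The number of steps of a schedule is its *makespan*. A single move is a step, so lower bounds on the makespan also bound the number of moves.

The worst case is well understood. Dumitrescu and Pach [6] showed that $O(n^2)$ moves always suffice. Akitaya et al. [2] refined this to $O(Pn)$, where $P$ is the larger perimeter of the two bounding boxes, which are aligned at their lower left corners. In the parallel model, makespan $O(P)$ can be achieved in polynomial time [4]. Worst-case optimal algorithms are also known for cubes [1, 3, 10].

Much less is known about the optimum of a given instance. Minimizing the number of moves is NP-hard [2]. The authors of [2] asked for approximation algorithms and conjectured APX-hardness. The makespan is NP-hard to approximate within a factor below 2 [4]. In three dimensions both objectives are hard to approximate within a logarithmic factor [3], by a construction that needs the third dimension. The question from [4] whether hardness persists when the configurations differ in only constantly many cells was likewise answered only in three dimensions [3].

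In this paper we show that both objectives are NP-hard to approximate within $n^{1-\varepsilon}$ in the plane, even when the task is to move one square to a diagonally adjacent cell. Section 2 states the results and describes the reduction. Sections 3 and 4 prove its two directions.

**Upper bounds.** Distinct configurations need at least one step, so the algorithm of [4] is an $O(P)$-approximation for the makespan. Our lower bound of $P^{1-\varepsilon}$ shows that this guarantee is essentially the best possible. For the number of moves, [2] gives the ratio $O(Pn)$, and we do not prove an upper bound that matches $n^{1-\varepsilon}$.

**Comparison with earlier reductions.** We reuse two devices. Long paths that immobilize squares appear as "spikes" in [3]. A local change that takes two moves once it lies on a cycle is the basis of the clause gadget in [2]. The new ingredient is a conservation law: our trees have just two spare squares, which suffice to deform the tree but not to transfer empty cells from one side of it to another.

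This law leads to a variant of subset sum reconfiguration, a problem introduced by Ito and Demaine [8]. We need polynomially bounded numbers and one change at a time. The hardness in [8] is only weak (see its erratum), and the unary hardness of Cardinal et al. [5] changes up to three items at once, so we give a separate proof.

## 2 Hardness of approximate reconfiguration

**Theorem 1.** *Fix $0<\varepsilon<1/2$. Given configurations $\mathcal C$ and $\mathcal C'$ of $n$ squares each, it is NP-hard to distinguish between the following cases:*

- *$\mathcal C$ can be transformed into $\mathcal C'$ with at most $n^{\varepsilon}$ moves;*
- *every transformation of $\mathcal C$ into $\mathcal C'$ needs at least $n^{1-\varepsilon}$ parallel steps.*

*The same is true with $P$ in place of $n$ in both bounds. Both statements hold even if $\mathcal C$ and $\mathcal C'$ are trees with the same bounding box and $|\mathcal C\setminus\mathcal C'|=1$.*

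**Corollary 2.** *The following hold both for the number of moves and for the makespan.*

1. *For every $\varepsilon>0$, approximation within $n^{1-\varepsilon}$ or within $P^{1-\varepsilon}$ is NP-hard.*
2. *There is a constant $\gamma$ such that, under the Exponential Time Hypothesis, no polynomial-time algorithm achieves the ratio $n/\log^\gamma n$ or $P/\log^\gamma P$.*
3. *The problem is APX-hard under PTAS reductions.*

We derive both results from the following reduction, in which the gap is a free parameter.

**Proposition 3.** *From a 3-CNF formula $\varphi$ we can compute in polynomial time an integer $B$, polynomially bounded in $|\varphi|$, with the following property. For every integer $L\ge B$ we can construct, in time polynomial in $L$, trees $\mathcal C,\mathcal C'$ as in Theorem 1 with $L\le n,P\le BL$ such that:*

*(a) if $\varphi$ is satisfiable, then $B$ moves suffice to transform $\mathcal C$ into $\mathcal C'$;*

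*(b) from any transformation with fewer than $L$ steps we can compute a satisfying assignment of $\varphi$ in polynomial time.*

*Proof of Theorem 1 and Corollary 2(1, 2).* Take $L=B^{\lceil1/\varepsilon\rceil}$. Then $B\le n^\varepsilon$ and $L\ge n/B\ge n^{1-\varepsilon}$, and likewise for $P$. This proves Theorem 1, and part 1 follows because $\varepsilon$ is arbitrary.

For part 2, let $\varphi$ have $v$ variables and $m$ distinct clauses, with $v\le 3m$ and $m=O(v^3)$. Take $L=\max\{B,2^{\lceil m^{1/4}\rceil}\}$. Then $B$ is polylogarithmic in $L$, the gap $L/B$ is at least $\max\{n,P\}/B^2$, and polynomial time in $n$ is $2^{o(v)}$. ∎

Part 3 is proved at the end of Section 4.

**Outline of the reduction.** We first encode $\varphi$ as an *abacus*, whose beads move one at a time while the sum of their positions stays in a fixed interval. We represent the beads by unit rises of a long horizontal path, the *spine*. Vertical *stems* create *wells* in which a bead can rest. Taking a bead out of its well ties up one of the two spare squares, and the other is needed to keep moving. Hence only one bead can travel at a time. The area below the spine is essentially conserved, which constrains the sum of the positions. Near the last well the two spare squares can close a cycle, but only if a bead has arrived there. This cycle permits the desired change. Any additional square would have to come from a distance of at least $L$.

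### 2.1 The abacus

An *abacus* consists of finite sets $A_1,\dots,A_k\subset\mathbb Z$, its *rods*, and a positive integer $c$. A *state* places a bead at some $a_i\in A_i$ for each $i$, such that $0\le\sum_i a_i\le c$. A *shift* leads from one state to another by moving one bead to the next smaller or next larger element of its rod.

**Lemma 4.** *From $\varphi$ we can compute in polynomial time an abacus with polynomially bounded numbers and a start state with the following properties. If $\varphi$ is satisfiable, then polynomially many shifts bring the last bead to $\max A_k$. Conversely, any sequence of shifts that brings it to one of the two largest elements of $A_k$ yields a satisfying assignment.*

*Proof.* Let $\varphi$ have variables $z_1,\dots,z_v$ and clauses $1,\dots,m$. Define *codes* $\kappa_j=m+1+j$ for $0\le j\le m$. A sum of two or more codes exceeds every single code. Put $M=(v+1)(2m+2)$ and $c=2M$. We use three types of rods.

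- The rod of variable $z_i$ has two parts. Its *false part* contains $0$, $-\kappa_0$, and $M-\kappa_j$ for every clause $j$ containing $\neg z_i$. Its *true part* contains $-3M$, $-2M-\kappa_0$, and $-2M-\kappa_j$ for every clause $j$ containing $z_i$.
- The *filler rod* contains all multiples of $M$ of absolute value at most $(3v+2m+4)M$.
- The *control rod* comes last. It contains $\kappa_0$, the numbers $\kappa_j+2(j-1)M$ and $\kappa_j+2jM$ for $1\le j\le m$, and $\kappa_m+2mM+1$.

The control bead starts at $\kappa_0$ and all other beads start at $0$.

Each gap between consecutive elements of a rod is either *short* (at most $M$) or *long* (exactly $2M$). A variable rod has one long gap, between its two parts. The control rod has one long gap for each clause.

The filler bead can bring the sum to any value in $[0,2M]$ with the same residue modulo $M$. With its help, a short gap can always be crossed. A long gap can be crossed only when the sum is divisible by $M$, and with the help of the filler bead this condition is sufficient.

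Say that a variable bead *shows* $j$ if it is congruent to $-\kappa_j$ modulo $M$, and that the control bead shows $j$ if it is congruent to $\kappa_j$. A variable bead that shows nothing is divisible by $M$. The codes shown by the variable beads sum to less than $M$. Hence:

> $(*)$ If the control bead shows $j$, then the sum is divisible by $M$ exactly when one variable bead shows $j$ and the others show nothing.

Given a satisfying assignment, move the beads of the true variables to $-3M$ one after another, while the control bead shows $0$. Then advance the control bead. When it arrives at the long gap of clause $j$, take a variable satisfying that clause and move its bead within its part until it shows $j$. Cross the gap and move the variable bead back. In this way the control bead reaches the end of its rod.

Conversely, suppose that the control bead reaches $\kappa_m+2mM$. Consider the period between its first arrival there and its last preceding visit to $\kappa_0$. In this period it shows only values $j\ge1$, so by $(*)$ no variable bead changes its part. The parts define an assignment. The control bead crosses every long gap of its rod in this period, so by $(*)$ the assignment satisfies every clause. ∎

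### 2.2 The construction

Take the abacus of Lemma 4, with start state $(s_1,\dots,s_k)$. Put
$$q=1+\sum_i|A_i|,\qquad K=k+1,\qquad E=10qK,\qquad \rho=2E,\qquad \lambda=10K\rho .$$

**Wells and plateaus.** We place $q$ intervals, the *wells*, on the $x$-axis. The first is the *reservoir* $[o_0-\lambda c-\rho,\ o_0+\rho]$. Rod $i$ contributes the well $[o_i+\lambda a-\rho,\ o_i+\lambda a+\rho]$ for each $a\in A_i$. We choose the offsets $o_0,\dots,o_k$ so that the reservoir starts at $x=\rho$ and is followed by the wells of rods $1,\dots,k$, with distance $\lambda(c+1)$ between consecutive groups. The reservoir counts as a group.

The closed intervals between consecutive wells, and the two outer half-lines, are *plateaus*. A plateau between two groups is a *barrier*. Let $W-\rho$ be the right end of the last well, and put $H=20KW$. All these numbers are polynomially bounded. Let $L\ge3H$ and $Q=[-2L,2L]^2$.

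```
               #                   #
              ##  jog             ##
              #                   #
o o      ####################################
##########              #                +
    #                   #                +
    #                   #                +
    ##                  ##   ++++++++++++b
     #                   #   +
    |  well   | plateau |  well   |
```

**Figure 1.** Schematic view of two wells with their stems, a riser in the left well, the two tokens (`o`), and the latch (`+`) with its bend `b`.

**Skeletons.** A *skeleton* is a tree consisting of a spine and $2q$ stems (see Figure 1).

- The *spine* runs rightward from $(-2L,0)$ to $(2L,K)$. It climbs one unit in each of $K$ columns $r_0<\dots<r_k$. These upward edges are its *risers*.
- The right end $\xi$ of each well is the *base column* of an *upper stem*. This stem runs from the highest spine cell in column $\xi$ up to some cell $(\xi,h)$, makes a *jog* to $(\xi+1,h)$, and continues up to $(\xi+1,2L)$. We call $h>K+1$ its *jog height*.
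- The left end $\xi$ of each well is the base column of a *lower stem*. It runs from the lowest spine cell in column $\xi$ through $(\xi,-h)$ and $(\xi+1,-h)$ down to $(\xi+1,-2L)$, with its own jog height $h$.

The $2q+2$ leaves are the *terminals*. The two stems of a well and the spine between them form a monotone path with $4L$ vertical edges. So if all risers lie in wells, the number of cells of the skeleton is
$$N=4L+q(4L+2)+1 .$$

**The core.** The initial skeleton has all jog heights equal to $H$, and its risers are at
$$r_i=o_i+\lambda s_i\quad(i\ge1),\qquad r_0=o_0-\lambda\sum_i s_i .$$
Thus $\sum_{i\ge0} r_i=\sum_{i\ge0} o_i$. We add two squares, the *tokens*, at $(-1,1)$ and $(-3,1)$. These $N+2$ squares form the *core*.

**The latch.** Extend the spine horizontally to $(-5L,0)$ and $(5L,K)$. Let $x^*$ be the center of the last well. The *latch* is the path that runs from $(3L,K-1)$ down to the *bend* $b=(3L,K-4)$, then left to $(x^*,K-4)$, and then down to $(x^*,-2L)$.

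Finally, extend the $j$-th upper stem from the right up to row $3jL$ and then right to column $5L$. Extend the latch and the lower stems in the same way to the rows $-3jL$, counting the latch first. We call the far ends of all extensions, including those of the spine, *tips*.

This completes $\mathcal C$. We obtain $\mathcal C'$ by replacing $b$ with $(3L-1,K-3)$. Both configurations are trees, they have the same bounding box, and $L\le n,P=O(q^2L)$.

### 2.3 Frames and areas

We need a class of trees that also covers unintended moves. In the following definitions we ignore the latch, and call a cell of $Q$ *empty* if it holds no core square.

A *frame* is a subtree of the grid in $Q$ whose leaves are exactly the terminals and which has no other cell on the boundary of $Q$. Its *spine* is its path from the left to the right terminal, and its *risers* are the upward edges of this path. A riser is *parked* if its column is within distance 1 of a well. Every other vertical edge of the spine is a *defect*. A frame is *tame* if:

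- its spine is $x$-monotone and has at most one defect, which lies over a plateau; and
- the rest consists of disjoint $y$-monotone *stems*, one from each remaining terminal to a *foot* on the spine, each with at most two horizontal edges.

A tame frame without a defect is *regular*. The spine of a tame frame has at most $K+2$ vertical edges and stays in rows $-1,\dots,K+1$. Each stem stays within distance 3 of its base column. A skeleton with at most one riser outside the wells is tame.

A frame divides $Q$ into *faces*, one for each pair of terminals that are consecutive along the boundary. A frame contained in the core is *balanced* if each face has as many empty cells as the corresponding face in $\mathcal C$.

For a stem with base column $\xi$, let $x(y)$ be its leftmost column in row $y$. Define
$$\delta=\sum_{|y|>K+1}\bigl(\xi+1-x(y)\bigr),$$
where the sum ranges over the rows that the stem meets. In a skeleton, $\delta=h-K-1$.

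**Lemma 5.** *Suppose that the core consists of a tame balanced frame and at most two further squares.*

*(a) If the spine has no downward edge, then the columns of its $K$ risers sum to $\sum_{i\ge0} o_i$, up to an error of at most $E$.*

*(b) Every stem satisfies $H/2\le\delta\le3H/2$.*

*Proof.* We consider regions that lie on one side of the spine, possibly cut off by a stem. Such a region is a union of faces, so it has as many empty cells as in $\mathcal C$. Apart from the two further squares, its occupied cells belong to at most $q$ stems. The length of each stem differs from its initial length by at most $K+4$. Hence the total number of cells in the region differs from its initial value by at most $q(K+4)+2\le E$.

For (a), the number of cells below the spine is a constant minus the sum of the riser columns.

For (b), consider an upper stem; lower stems are symmetric. There is at most one defect, so the spine is horizontal for $x\le0$ or for $x\ge W$. In the first case, take the region above the spine and left of the stem. In rows $y>K+1$, its number of cells is a constant minus $\delta$. In the other rows it agrees with the initial region outside $[0,W]\times[-K-1,K+1]$. In the second case, use the region right of the stem. Replacing leftmost by rightmost cells then adds an error of at most 2. Initially $\delta=H-K-1$, so
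$$|\delta-H|\le(W+1)(2K+3)+E+K+3\le10KW=H/2 .\qquad∎$$

## 3 Reaching the latch

In this section we prove Proposition 3(a). We keep the core in the form of a balanced skeleton with one or two tokens edge-adjacent to it. Only tokens move, so connectivity is preserved. We use three operations.

**Walking.** In our skeletons, any two diagonally adjacent squares have a common occupied neighbor. A token can therefore follow the boundary of its face, using slides along straight parts and convex transitions at convex corners. If there are two tokens, then all risers lie in wells. In that case the cell crossed in a convex transition is not edge-adjacent to the skeleton, so it holds no token. If the next position holds the other token, that token continues the walk instead. The latch is too far from the skeleton to obstruct a walk.

**Exchanging.** A token in a concave corner of a jog, or of a riser away from the stems, completes a $2\times2$ block. We may then regard the token as part of the skeleton, and the diagonally opposite square as a token. This displaces the jog or riser by one unit, and the new token lies in the neighboring face. Before any such change of the skeleton, we walk the other token a few cells away from the block.

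Tokens can thus cross every stem at its jog, and the spine at the reservoir riser, in both directions. Hence a token can reach any face with $O(q)$ exchanges.

**Pushing.** To move a riser between rows $y$ and $y+1$ from column $x$ to column $x+1$, bring a token to $(x+1,y)$. The square at $(x,y+1)$ becomes a token. There are two exceptions:

- If $x$ is the right end of a well, then $(x,y+1)$ becomes part of the upper stem, and no token is released.
- If $x+1$ is the left end of a well, then $(x+1,y)$ already belongs to the lower stem, and no token is needed.

Pushing to the left is the reverse operation. Thus one token remains while the riser crosses a plateau, and the second is recovered when it enters a well.

**Lemma 6.** *If $\varphi$ is satisfiable, then $\mathcal C$ can be transformed into $\mathcal C'$ with a number of moves that is polynomial in $|\varphi|$ and independent of $L$.*

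*Proof.* Follow the shifts given by Lemma 4. To shift bead $i$ from $a$ to $a'$, push riser $i$ from $o_i+\lambda a$ to $o_i+\lambda a'$.

We check that the jogs and the reservoir riser stay in range. Walking keeps a token in its face. Exchanging and pushing reroute the skeleton within a fully occupied $2\times2$ block, so no empty cell changes its face. The skeleton therefore stays balanced, and by Lemma 5(b) all jog heights remain in $[H/2,2H]$.

During a shift, $\sum_{i\ge1}(r_i-o_i)$ moves monotonically between two values in $[0,\lambda c]$. Lemma 5(a) then gives $r_0\in[o_0-\lambda c-E,\ o_0+E]$. So the reservoir riser keeps distance at least $E$ from both ends of the reservoir, and by induction every operation is available when needed. A shift takes at most $\lambda c$ pushes, each using $O(q(W+H))$ moves.

At the end, the last riser is in column $x^*$, so $(x^*,K-1)$ is a spine cell. Bring the tokens to $(x^*,K-2)$ and $(x^*-1,K-2)$. A convex transition takes the second one to $(x^*,K-3)$. The tokens now join the spine to the latch, and $b$ lies on a cycle.

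Slide the square at $(3L-1,K-4)$ up, and then slide the square at $b$ left. Finally, undo all moves of the core in reverse order. The result is $\mathcal C'$. ∎

We choose $B\ge3H$ large enough to bound this number of moves, as well as $n/L$ and $P/L$.

## 4 Excluding shortcuts

We now prove Proposition 3(b). Fix a schedule with fewer than $L$ steps that transforms $\mathcal C$ into $\mathcal C'$. A *contact* occurs when a core square is edge-adjacent to the latch.

### 4.1 Isolating the core

**Lemma 7.** *Let $t<L$, and suppose that there is no contact before time $t$. Every square that moves in the first $t$ steps either is a core square that stays in $[-L-t,L+t]^2$, or stays within $L_\infty$-distance $t$ of a tip.*

*Proof.* We use induction on $t$. The boxes in the statement are pairwise disjoint and non-adjacent. Each box around a tip meets or touches only the path leading to that tip.

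At time $t-1$, consider a square that is neither a core square in the central box nor in a box around a tip. It has not moved. As there is no contact, it separates the squares around some tip from the core squares in the central box. It is therefore a cut square and cannot move in step $t$. Every square that does move changes each coordinate by at most 1. ∎

The square at $b$ has to move, so a contact occurs. Let $\tau<L$ be the time of the first contact, and let $X_t$ be the set of cells of the core at time $t\le\tau$.

By Lemma 7, the terminals do not move up to time $\tau$, and no other core square reaches the boundary of $Q$. Before time $\tau$, each component of the remaining squares is attached to the core at a single terminal. Hence, in each of the first $\tau$ steps, the non-moving core squares are connected among themselves. They also support all moves of the core, so every $X_t$ is connected.

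### 4.2 Conservation of area

We call $X_t$ *tight* if it contains a tame balanced frame with at least $N$ cells. The initial core is tight. The following lemma is the main step in showing that it stays so.

**Lemma 8.** *Let $X=X_t$ be tight.*

*(i) Each well and each bounded plateau has a column, at distance at least 5 from its ends, that contains exactly one cell of $X$.*

*(ii) No cycle in $X$ encloses a cell. Every frame in $X$ is balanced.*

*(iii) Every frame in $X$ has at least $N$ cells. It is tame if it has at most $N+1$ cells, and regular if it has $N$ cells.*

*Proof.* Let $T$ be a frame witnessing tightness. At most two cells of $X$ lie outside $T$; call them *extra*.

(i) Each such interval has at least $2\rho-9>K+4$ columns at distance at least 5 from its ends. None of them meets a stem. At most $K+2$ contain a vertical spine edge, and at most two contain an extra cell. Any other column works.

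Fix one such *cut column* per interval. Together with the sides of $Q$, these columns bound $2q$ closed *slabs*, each containing one stem.

Each stem has $\delta\ge H/2$ by Lemma 5(b), and every term of $\delta$ is at most 2. So at least five rows contribute a positive term. At most two of them contain a horizontal edge of the stem, and at most two contain an extra cell. Hence each slab has a *cut row*, with $|y|>K+1$, in which the slab contains exactly one cell of $X$. This cell belongs to the stem and lies strictly to the left of the stem's terminal.

The cut rows split the $2q$ slabs into $4q$ *pieces* of $X$. We include each cut cell in both adjacent pieces. The pieces are glued at single cells in the pattern of a tree. Therefore each piece is connected, each cycle lies in one piece, and
$$|X|-1=\sum_Y(|Y|-1),$$
where the sum ranges over the pieces.

(ii) Let $\mu(Y)$ be the width plus the height of $Y$, measured as differences of coordinates. A spanning tree of $Y$ crosses every gap between consecutive rows or columns of $Y$, so $|Y|-1\ge\mu(Y)$.

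Suppose that a cycle $Z$ in $Y$ encloses a cell. Extend $Z$ to a connected spanning subgraph of $Y$ with $|Y|$ edges. The cycle crosses each of the four gaps next to the enclosed cell at least twice. In this case, therefore, $|Y|-1\ge\mu(Y)+3$.

Now consider a well whose cut column has its cell at height $y$. The two pieces of its upper stem have total height at least $2L-y$. Those of its lower stem have total height at least $2L+y$. In each slab, the piece containing the spine spans the full width, and the piece beyond the cut row has width at least 1. Summing gives
$$\sum_Y\mu(Y)\ge4L+q(4L+2)=N-1 .$$
A cycle enclosing a cell would thus imply $|X|\ge N+3$, but $|X|=N+2$.

The symmetric difference of two paths in $X$ between the same terminals is an edge-disjoint union of cycles. None of them encloses a cell, so every empty cell lies on the same side of both paths. Hence each empty cell lies in corresponding faces for all frames in $X$. Since $T$ is balanced, they all are.

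(iii) Let $T'$ be a frame in $X$. Its spine visits the cells of the cut columns from left to right. The path from any other terminal to the spine stays in its slab and passes through the cell of the cut row. These paths are edge-disjoint, and their feet appear along the spine in slab order. Call them stems. We count three disjoint sets of edges.

1. The spine has at least $4L$ horizontal edges, and at least $4L+2$ unless it is $x$-monotone.
2. For each well, the path from its bottom terminal to its top terminal has at least $4L$ vertical edges, and at least $4L+2$ unless they all point upward.
3. Each stem has at least one horizontal edge.

This gives at least $N-1$ edges, and hence at least $N$ cells.

If $T'$ has at most $N+1$ cells, then it has at most one further edge, and all the paths in items 1 and 2 are monotone. The further edge is either a second horizontal edge of a stem, or a vertical spine edge that is not between the two feet of a well.

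A stem with base column $\xi$ starts in column $\xi+1$ and visits a column $\le\xi$. Its foot is thus in column $\xi$ if it has one horizontal edge, and in column $\xi\pm1$ if it has two. So all vertical spine edges between the two feet of a well are parked risers. If there is another vertical spine edge, then $T'$ has $N+1$ cells and all feet are in their base columns, so this edge lies over a plateau. This proves (iii). ∎

**Lemma 9.** *Each $X_t$ with $t\le\tau$ is tight. The witnessing frames $T_t$ can be chosen so that $T_0$ is the initial skeleton and $T_{t+1}\subseteq X_t\cap X_{t+1}$.*

*Proof.* Suppose that $X_t$ is tight and $t<\tau$. If no core square moves in the next step, put $T_{t+1}=T_t$. Otherwise at most $N+1$ core squares do not move. They are connected and include the terminals, so they contain a frame $T_{t+1}$. By Lemma 8, this frame is tame, has at least $N$ cells, and is balanced in $X_t$.

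A moving square travels between two edge-adjacent or diagonally adjacent cells, neither of which is in $T_{t+1}$. The segment joining them does not meet $T_{t+1}$, so the square stays in its face. Hence $T_{t+1}$ is also balanced in $X_{t+1}$. ∎

### 4.3 Recovering the abacus

We first refine the sequence $T_0,\dots,T_\tau$. Suppose that $T_t$ and $T_{t+1}$ have defects over different plateaus. Both frames lie in $X_t$, which has a cut column in a well between these plateaus. Join their two defect-free parts at that column. The result is a regular frame in $X_t$, and by Lemma 8 it is balanced and has at least $N$ cells. Insert it between $T_t$ and $T_{t+1}$.

In the refined sequence, consecutive frames lie in a common tight core and never have defects over different plateaus.

If a frame has no defect over a plateau $J$, then its spine is horizontal over $J$, except possibly within distance 1 of the ends. Call its height there the *level* of $J$. The outer plateaus have levels $0$ and $K$ whenever these are defined. By Lemma 8(i):

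> $(**)$ Two consecutive frames without a defect over $J$ have the same level at $J$.

In a regular frame, the number of risers parked at a well is the difference of the two adjacent levels. A regular frame *encodes* $(a_1,\dots,a_k)$ if it has one riser parked at the reservoir and, for each $i$, one at the well of $a_i\in A_i$.

**Lemma 10.** *Every regular frame in the refined sequence encodes a state of the abacus. The states of successive regular frames are equal or differ by one shift.*

*Proof.* The frame $T_0$ encodes the start state. Suppose that $T$ encodes a state, and let $T'$ be the next regular frame. All frames in between have their defect over the same plateau $J$. By $(**)$, the levels of $T$ and $T'$ agree except possibly at $J$.

If all levels agree, both frames encode the same state. Otherwise $J$ is bounded. Each of the two wells next to $J$ holds at most one riser in $T$, so $T'$ arises by transferring exactly one riser between them.

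By Lemma 5(a), the sums of the riser columns of $T$ and $T'$ differ by at most $2E$. The risers that keep their wells change this sum by at most $\lambda c+K(2\rho+2)$ in total. If $J$ were a barrier, the transferred riser would change it by at least $\lambda(c+1)-2$. This is impossible, since $\lambda-2-K(2\rho+2)>2E$.

So $T'$ encodes a tuple $(a_1,\dots,a_k)$ in which one bead has moved to a neighboring element of its rod. Riser $i\ge1$ lies within $\rho+1$ of $o_i+\lambda a_i$, and the reservoir riser lies within $\rho+1$ of $[o_0-\lambda c,o_0]$. Lemma 5(a) gives
$$-E-K(\rho+1)\ \le\ \lambda\sum_i a_i\ \le\ \lambda c+E+K(\rho+1).$$
Since $E+K(\rho+1)<\lambda$ and $\sum_i a_i$ is an integer, we get $0\le\sum_i a_i\le c$. ∎

**Lemma 11.** *In one of these states, the last bead is at one of the two largest elements of $A_k$.*

*Proof.* Suppose not. Then every regular frame has level $K$ at both plateaus adjacent to the second-to-last well. We bound the $L_1$-distance from $T_\tau$ to the latch. The lower stems, and all cells to the left of the last well, have distance at least $\rho-3$. The last upper stem does not go below its foot. It remains to consider the spine from the last well onward.

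If $T_\tau$ is regular, this part of the spine has height $K$. So $T_\tau$ has distance at least 4 from the latch. The connected set $X_\tau$ has at most two cells outside $T_\tau$, and hence there is no contact.

If $T_\tau$ has a defect, then by $(**)$ at least one of the two plateaus still has level $K$, as in the preceding regular frame. The spine has at most one downward edge, so its height is at least $K-1$ from the last well onward. Thus $T_\tau$ has distance at least 3 from the latch. By Lemma 8(iii), $X_\tau$ has at most one cell outside $T_\tau$, and again there is no contact.

Both cases contradict the choice of $\tau$. ∎

The frames, and hence the shifts, can be computed from the schedule in polynomial time. Lemmas 4, 10, and 11 now give a satisfying assignment. This completes the proof of Proposition 3.

### 4.4 Variants and APX-hardness

**Translations.** The lower bound also holds if any translate of $\mathcal C'$ is accepted as the target, as in [2]. Without a contact, Lemma 7 shows that the top and bottom rows of the bounding box are still occupied after fewer than $L$ steps. This excludes a vertical translation. Row $2L$ is unchanged, which then excludes a horizontal one. The square at $b$ has not moved, so a contact is again necessary.

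**Labels.** The bounds of Theorem 1 also hold for labeled squares. The sequence in Lemma 6 returns all squares to their cells, except for the two that slide at the bend. Their final cells do not depend on the assignment.

*Proof of Corollary 2(3).* Every instance above can be solved with at most $25L$ moves. Walk the square at the tip of the latch along one side of the latch to $(3L-1,K-3)$. Then walk the square at $b$ along the other side back to the tip.

We reduce from Max-3SAT, which is APX-complete [9]. Given a formula with $m$ clauses and an error $\varepsilon>0$, put $s=\lceil2/\varepsilon\rceil$. For $0\le j\le s$, let $\varphi_j$ be a 3-CNF formula whose satisfying assignments encode the assignments that satisfy at least $jm/s$ clauses. Let $B$ be the largest of the bounds that Proposition 3 gives for these formulas. Build the instance for $\varphi_j$ with $L_j=(s+1)B\cdot100^{s+1-j}$.

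Stack the instances vertically, and extend their spines leftward to a common vertical path. Keep their bounding boxes at distance at least $3L_0$ from each other and from this path. By the argument of Lemma 7, the instances cannot interact within $L_0$ steps, so Proposition 3(b) applies to each of them.

Let $j$ be the largest index for which $\varphi_j$ is satisfiable. The combined instance has optimum at most
$$(s+1)B+25\sum_{i>j}L_i<L_j/2 .$$
A 2-approximate solution therefore has fewer than $L_j$ steps and yields a satisfying assignment of $\varphi_j$. It is within $m/s$ clauses of the Max-3SAT optimum. That optimum is at least $m/2$, so the assignment is a $(1-\varepsilon)$-approximation. ∎

## 5 Conclusion

We showed that shortest reconfigurations of sliding squares are NP-hard to approximate within $n^{1-\varepsilon}$, even when only one square is out of place. For the makespan, this determines the best polynomial-time ratio in terms of $P$ up to a factor of $P^{\varepsilon}$, and up to a polylogarithmic factor under the Exponential Time Hypothesis.

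Three questions remain open. First, can the number of moves be approximated within $O(n)$? For overlapping configurations, this would follow from an algorithm that uses $O(n\,|\mathcal C\setminus\mathcal C'|)$ moves. Second, is the problem equally hard for sliding cubes? Our conservation law does not apply there, because a tree does not separate space. Third, our instances rely on a shortage of movable squares, and it would be useful to know which guarantees become possible when the robot is given a few auxiliary squares.
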